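\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\hh}{\hat h}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{A uniform primitive divisor theorem for elliptic curves}
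\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Vojta's inequality, proofs of which were announced in December 2026,
we show that an elliptic divisibility sequence has primitive divisors beyond
an index depending only on the degree of the ground field. We extend this to
the sequence $f(nP)$, for any non-constant rational function $f$ on the
curve. The main new estimate, a power-saving bound for the imprimitive
primes, does not use Vojta's inequality.
\end{abstract}

\maketitle

\section{Statement of Main Theorems}\label{intro}

Let $E$ denote an elliptic curve over a number field $K$, with identity
$\Ocal$, and let $P\in E(K)$ have infinite order. If $K=\Q$ and $E$ is given
by an integral Weierstrass equation, write
\begin{equation}\label{ABC}
nP=\left(\frac{A_n}{B_n^2},\frac{C_n}{B_n^3}\right)
\end{equation}
in lowest terms. For a minimal equation, it was conjectured
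in~\cite{emw} and~\cite[Section 2.1]{eis} that $B_n$ has a primitive divisor
once $n$ exceeds an absolute constant. Our first theorem contains this
statement.

\begin{theorem}\label{uniform}
For each $d\ge1$ there is a constant $N(d)$ with the following property. If
$[K:\Q]\le d$ and $n\ge N(d)$, then $P$ has order exactly $n$ modulo some
prime of $K$ at which $E$ has good reduction. If $K=\Q$ and the equation is
minimal, then for each $n\ge N(1)$ the term $B_n$ has a primitive divisor $p$
with $p^2\nmid B_n$.
\end{theorem}

\begin{definition}
In a sequence of integers or integral ideals, a \emph{primitive divisor} of a
term is a prime which divides that term and no earlier non-zero term.
\end{definition}

The results of this section depend on Vojta's inequality, quoted below as
Theorem~\ref{vojta}. Two proofs of it were announced in December 2026. We use
it as a black box and have not checked those proofs. A reader who prefers to
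wait for their verification should regard the results of this section as
conditional on Theorem~\ref{vojta}.

Theorem~\ref{uniform} concerns the first time the multiples of $P$ reach
$\Ocal$ modulo a prime. We can replace $\Ocal$ by any finite set, although
the resulting sequence no longer has the divisibility property. Let
$\Sigma\subset E(\bar K)$ be finite, non-empty and stable under
$\operatorname{Gal}(\bar K/K)$. For a prime $\p$ of good reduction, say that
$S\in E(K)$ \emph{meets $\Sigma$ modulo $\p$} if $S$ has the same reduction
as a point of $\Sigma$ at one, and hence at every, place of $\bar K$ above
$\p$. Write $\hh$ for the canonical height, normalized so that
$\hh(S)-\frac12h(x(S))$ is bounded.

\begin{theorem}\label{general}
There is an absolute constant $c$, and for all $d,k\ge1$ a constant $N(d,k)$,
with the following property. Suppose that $[K:\Q]\le d$, that
$\#\Sigma\le k$, and that $\rho\ge1$ satisfies
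\begin{equation}\label{rho}
\hh(Q)\le\rho^2\,\hh(P)\quad\text{for all }Q\in\Sigma.
\end{equation}
Then for every $n\ge N(d,k)\rho^c$ there is a prime $\p\nmid6$ of $K$, of
good reduction for $E$, such that
\begin{enumerate}
\item $nP$ meets $\Sigma$ modulo $\p$, and
\item if $0\le m<n$ and $mP\notin\Sigma$, then $mP$ does not meet $\Sigma$
modulo $\p$.
\end{enumerate}
The rational primes lying below such primes $\p$ have product at least
$\exp(\frac12n^2\hh(P))$.
\end{theorem}

Neither $d$ nor $\rho$ can be removed from these bounds. On $y^2+y=x^3-x$ the
point $R=(0,0)$ has infinite order, and over no number field does it reduce
to $\Ocal$ at a prime of good reduction. Choosing $P$ with $nP=R$ shows that
the index $n$ can fail in Theorem~\ref{uniform} when $d=n^2$. Choosing $P=R$
and $\Sigma=\{(n-1)R\}$ shows that it can fail in Theorem~\ref{general} when
$\rho=n-1$. So the dependence on $\rho$ is best possible apart from the value
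of $c$.

\begin{corollary}\label{functions}
Let $f\in K(E)$ be non-constant. The numerator of $f(nP)$ has a primitive
divisor for all large $n$, any terms at poles of $f$ being omitted. In
particular, for every $Q\in E(K)$, so does the denominator of $x(nP+Q)$.

More precisely, let $[K:\Q]\le d$ and $\deg f\le k$, and let $m_0P$ be the
first positive multiple of $P$ which is neither a zero nor a pole of $f$.
Choose $\rho\ge1$ so that $\rho^2\hh(P)$ bounds $h(f(m_0P))$ and the canonical
heights of the zeros and poles of $f$. Then the conclusion holds for
$n\ge N'(d,k)\rho^c$, where $N'(d,k)$ depends only on $d$ and $k$.
\end{corollary}

\begin{corollary}\label{overQ}
There is an absolute constant $N$ for which the following hold.
\begin{enumerate}
\item Let $E$ be given by $y^2=x^3+ax+b$, with $a,b\in\Z$, and let this
equation be minimal at all primes $p\ge5$. Then each of $A_n$, $B_n$ and
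$C_n$ in~\eqref{ABC} has a primitive divisor for all $n\ge N$.
\item Let $E/\Q$ be in minimal form and let $T\in E(\Q)$ be a torsion point.
If $nP+T$ is an integral point, then $|n|<N$.
\end{enumerate}
\end{corollary}

Section~\ref{context} describes earlier work and the plan of the argument.
The proofs are in Sections~\ref{local}--\ref{proofs}.

\section{Primitive prime divisors}\label{context}

By the theorems of Bang and Zsigmondy, $a^n-b^n$ has a primitive divisor
whenever $a>b>0$ are coprime and $n>6$. Schinzel~\cite{schinzel} allowed $a$
and $b$ to be algebraic integers, with $a/b$ not a root of unity, and
obtained a bound depending only on the degree of $a/b$. For Lucas sequences
the sharp bound is $30$, by work of Bilu, Hanrot and Voutier~\cite{bhv}.
Theorem~\ref{uniform} is the elliptic counterpart of Schinzel's theorem.

\subsection{Elliptic curves}
Silverman~\cite{silabc} showed that only finitely many $B_n$ lack a primitive
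divisor, and Cheon and Hahn~\cite{ch} extended this to number fields.
Verzobio~\cite{verzeff} made the bound effective, with a dependence on the
curve. Uniform bounds have been found in special
families~\cite{emw,ingram,vy}. Among these are the twists of the Fermat
cubic, for which Everest, Ingram and Stevens~\cite{eis} obtained a sharp
result and also treated the numerators $A_n$ on $y^2=x^3-432m^2$. Ingram and
Silverman~\cite{is} showed over $\Q$ that the $abc$ conjecture bounds the
\emph{number} of exceptional indices uniformly. Their argument does not bound
the largest one.

Over a fixed field, it is not surprising that Vojta's inequality bounds the
largest index. Mah\'e~\cite{mahe} derived a bound of the same kind, for prime
power terms in magnified sequences, from the conjectures of Lang and
Hall--Lang. In Theorem~\ref{uniform} the field varies, and its discriminant
has to be controlled as well.

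Much less was known without the divisibility property. The expectation that
the denominator of $x(nP+Q)$ eventually has a primitive divisor is recorded
by Everest and Shparlinski~\cite{es}. Verzobio~\cite{verz1,verz2} proved it
for torsion $Q$, and proved a version for sequences indexed by endomorphisms
when $Q$ depends on $P$. The general case is still described as unknown
in~\cite{bhakta}. Corollary~\ref{functions} covers it, and also covers
functions with several independent zeros.

\subsection{Vojta's inequality}
Throughout, $h$ is the absolute logarithmic height. For a number field $F$
and a finite set $\Pcal$ of its primes, put
\[
\partial(F)=\frac{\log|\operatorname{disc}F|}{[F:\Q]},\qquad
w(\Pcal)=\frac1{[F:\Q]}\sum_{\p\in\Pcal}\log N\p,
\]
and call $w(\Pcal)$ the \emph{weight} of $\Pcal$.

The following statement was conjectured by Vojta~\cite{vojta}. Proofs have
been announced by Alp\"oge and a collaborator, and by
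OpenAI~\cite[Theorem A]{oai}; see the account in~\cite[Section 1]{levin}.

\begin{theorem}[Vojta's inequality]\label{vojta}
Let $X$ be a smooth projective variety over a number field $F_0$, with
canonical divisor $K_X$. Let $\Dcal$ be a normal crossings divisor on $X$,
possibly empty, and let $\mathcal A$ be an ample divisor. Fix an integral
model of $X$, an integer $d\ge1$ and $\epsilon>0$. There is a proper closed
subset $Z\supseteq\Dcal$ of $X$ such that
\begin{equation}\label{vojtaineq}
h_{K_X+\Dcal}(z)\le w(\Pcal_z)+\partial(F)+\epsilon h_{\mathcal A}(z)+O(1)
\end{equation}
for all algebraic points $z\notin Z$ of degree at most $d$ over $F_0$. Here
$F=F_0(z)$, and $\Pcal_z$ is the set of primes of $F$ at which $z$ meets the
closure of $\Dcal$.
\end{theorem}

In~\eqref{vojtaineq} we may take for $F$ any number field containing
$F_0(z)$. Indeed, a prime with ramification index $e$ divides the relative
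different at least $e-1$ times, so enlarging $F$ does not decrease
$w(\Pcal_z)+\partial(F)$.

The announced proofs are described as effective, and our argument introduces
no ineffective constant. We have not tried to compute the bounds.

\subsection{The structure of the proof}\label{outline}
We compare two sets of primes: those at which $nP$ meets a well-chosen point
of $\Sigma$, and those among them which have occurred before. Vojta's
inequality shows that the first set is large. This scheme was used in
arithmetic dynamics by Gratton, Nguyen and Tucker~\cite{gnt}; see
also~\cite{silvojta}. There, heights grow exponentially, which makes the
second set comparatively small. Here they grow like $n^2$. The standard
estimate allows each of the $n$ earlier terms to account for primes of weight
about $n$, and so it gives nothing. The main task is to beat that estimate on
average.

All the estimates are made on the Legendre curve
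\[
E_\lambda:\quad y^2=x(x-1)(x-\lambda),
\]
with $\lambda\ne0,1$ in a number field $F$. Put $\eta=1+h(\lambda)$. Call a
prime of $F$ \emph{good} if $6$, $\lambda$ and $1-\lambda$ are units there.
The other primes have total weight $O(\eta)$. For $S\in E_\lambda(F)$ with
$S\ne\Ocal$, let $\Pcal(S)$ be the set of good primes at which $S$ reduces to
$\Ocal$. Independence of points will always mean linear independence over
$\Z$.

The next theorem does not depend on Theorem~\ref{vojta}.

\begin{theorem}\label{imprimitive}
There is an absolute constant $\delta\in(0,1)$ with the following property.
Let $P\in E_\lambda(F)$ have infinite order, and let
$\Sigma\subset E_\lambda(F)$ be a set of $k\ge1$ points
satisfying~\eqref{rho} with $\rho\ge1$. Put $H=\max\{\hh(P),\eta\}$. For
every $n>2\rho$ there is a point $Q\in\Sigma$ such that, with $R=nP-Q$, the
set
\[
\Ical=\bigcup_{\substack{0\le m<n,\ Q'\in\Sigma\\ mP\ne Q'}}
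\Pcal(R)\cap\Pcal(mP-Q')
\]
satisfies
\[
w(\Ical)\le\kappa\,\hh(R)+O(k\rho\,n^{2-\delta}H).
\]
Here $\kappa=0$ if some point of $\Sigma$ is independent of $P$, and
$\kappa=0.46$ otherwise. The implied constant is absolute.
\end{theorem}

The closest earlier result is Levin's recent theorem~\cite{levin}. On a fixed
curve over a fixed field, it bounds the weight of $\Pcal(U)\cap\Pcal(V)$ by
$\epsilon(\hh(U)+\hh(V))+O(1)$ outside finitely many subgroups. We need a
bound only on average over many pairs $(U,V)$, but with a power saving and
uniformly in the curve. As in Mumford's gap principle~\cite{mumford}, we
group together pairs which are close in the Mordell--Weil lattice. Each group
is then treated by a single determinant. As in~\cite{levin}, the gain comes
from the fact that a point of $E\times E$ has codimension two.

Section~\ref{local} collects elementary estimates. Section~\ref{lower}
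contains the two applications of Vojta's inequality.
Theorem~\ref{imprimitive} is proved in Section~\ref{upper}, and the results
of Section~\ref{intro} are deduced in Section~\ref{proofs}.

\section{Local arithmetic}\label{local}

\textbf{In Sections~\ref{local}--\ref{upper}, $E$ denotes the curve
$E_\lambda$ over $F$.}

The comparison of naive and canonical heights~\cite{zimmer} gives
\begin{equation}\label{compare}
\hh(S)=\tfrac12h(x(S))+O(\eta),
\end{equation}
with an absolute implied constant. We write $\|S\|=\hh(S)^{1/2}$, which
defines a Euclidean norm on $E(F)\otimes\R$.

For a good prime $\p$ and a point $S\ne\Ocal$, put
\[
\nu_\p(S)=\max\{0,-\tfrac12\ord_\p x(S)\}.
\]
This integer is the intersection multiplicity of $S$ and $\Ocal$ on the smooth
model at $\p$. It is positive exactly when $\p\in\Pcal(S)$.

\begin{lemma}\label{liouville}
If $S\in E(F)$ and $S\ne\Ocal$, then
\[
w(\Pcal(S))\le\frac1{[F:\Q]}\sum_{\p\ \mathrm{good}}\nu_\p(S)\log N\p
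\le\hh(S)+O(\eta).
\]
\end{lemma}

\begin{proof}
The middle expression is part of the sum defining $\frac12h(x(S))$. Now
use~\eqref{compare}.
\end{proof}

\begin{lemma}\label{determinant}
Let $\bv_0,\dots,\bv_s\in\PP^s(F)$ be linearly independent. The set of primes
at which their reductions are linearly dependent has weight at most
\[
h(\bv_0)+\dots+h(\bv_s)+\log\,(s+1)!.
\]
\end{lemma}

\begin{proof}
Choose coordinate vectors, let $\Delta\ne0$ be their determinant, and write
$|\bv_i|_v$ for the maximum norm at a place $v$. The quotient
$|\Delta|_v/\prod_i|\bv_i|_v$ is at most $(s+1)!$ at an infinite place and at
most $1$ at a finite place. At a prime of the given set it is at most the
absolute value of a uniformizer. The product formula gives the result.
\end{proof}

We also need the standard bound for a discriminant in terms of generators;
see~\cite[Theorem 2]{sildisc}. If $F=\Q(\alpha_1,\dots,\alpha_r)$ has degree
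at most $d$, then
\begin{equation}\label{disc}
\partial(F)\ll_d1+h(\alpha_1)+\dots+h(\alpha_r).
\end{equation}

\section{Two lower bounds}\label{lower}

Both results of this section are consequences of Theorem~\ref{vojta} of a
familiar kind. We include proofs because uniformity in $\lambda$ and $F$ is
essential later.

\subsection{The canonical height}
Over a fixed field, Hindry and Silverman~\cite{hs} deduced the next bound from
Szpiro's conjecture. To absorb the discriminant we pass to a high fibred
power, a device used in~\cite{chm} and~\cite{abramovich}.

\begin{proposition}\label{lang}
If $[F:\Q]\le d$ and $P\in E(F)$ has infinite order, then
$\hh(P)\gg_d\eta$.
\end{proposition}

\begin{proof}
We may assume that $\hh(P)\le\eta$ and that $F$ is generated by $\lambda$ and
the coordinates of $P$. By~\eqref{compare} and~\eqref{disc}, we have
$\partial(F)\le c_1\eta$, with $c_1$ depending only on $d$. Fix an integer
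$g\ge c_1+2$ and put $r=2g+3$.

Let $Y$ be the smooth variety over $\Q$ given by
\[
y_i^2=x_i(x_i-1)(x_i-t)\quad(1\le i\le r),\qquad t\ne0,1,
\]
and let $X$ be a smooth projective variety containing $Y$ as a dense open
subset. The form
\[
\Omega=dt\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_r}{y_r}
\]
is regular and nowhere zero on $Y$. We claim that $\Omega$ and $t^g\Omega$ are
regular on $X$. A form of top degree with a pole along a divisor is not
square integrable, so it is enough to check square integrability. Up to a
constant factor, the integral of $|t^j\Omega|^2$ over $Y(\C)$ is
\[
\int_\C|t|^{2j}I(t)^r\,d\mu(t),\qquad
I(t)=\int_\C\frac{d\mu(x)}{|x(x-1)(x-t)|},
\]
where $\mu$ is Lebesgue measure. The function $I$ is continuous away from $0$
and $1$, is $O(\log(1/|t|))$ near $0$, and satisfies
$I(t)=I(1-t)=I(1/t)/|t|$. For $0\le j\le g$ the integrand therefore has only
logarithmic singularities at $0$ and $1$, and is $O(|t|^{-3}(\log|t|)^r)$ at
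infinity. This proves the claim. Since the two sections have ratio $t^g$ and
no common zero on $Y$,
\begin{equation}\label{hK}
h_{K_X}(z)\ge g\,h(t(z))-O(1)\qquad\text{for all }z\in Y(\bar\Q).
\end{equation}

Fix an ample divisor $\mathcal A$ on $X$. By~\eqref{compare} there is a
constant $c_2>0$ such that $h_{\mathcal A}(z)\le c_2\eta$ for every point
$z=(\lambda,S_1,\dots,S_r)$ of $Y$ with all $\hh(S_i)\le\eta$. Apply
Theorem~\ref{vojta} with $\Dcal$ empty and $\epsilon=1/c_2$. As
$\dim Z\le r$, some non-zero polynomial $G(t,x_1,\dots,x_r)$ vanishes on
$Z\cap Y$. Fix an integer $M>\deg G$. All these choices depend only on $d$.

Suppose that $\hh(P)\le\eta/M^2$, and consider the points
\[
z=(\lambda,j_1P,\dots,j_rP)\in Y(F),\qquad1\le j_i\le M.
\]
The numbers $x(P),\dots,x(MP)$ are distinct. If all these points lie in $Z$,
then $G(\lambda,x_1,\dots,x_r)$ is identically zero, which confines $\lambda$
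to a finite set. Otherwise~\eqref{vojtaineq} and~\eqref{hK} apply to one of
them and give
\[
(c_1+2)h(\lambda)\le(c_1+1)\eta+O_d(1).
\]
In both cases $h(\lambda)\ll_d1$. By Northcott's theorem only finitely many
pairs $(\lambda,P)$ remain, and $\hh(P)>0$ for each of them.
\end{proof}

\subsection{Simple prime divisors}
Let $\Pcal^1(R)$ be the set of good primes with $\nu_\p(R)=1$.

\begin{proposition}\label{radical}
Let $[F:\Q]\le d$ and $\epsilon>0$. If $R\in E(F)$ has infinite order, then
\[
w(\Pcal^1(R))\ge(1-4\epsilon)\hh(R)-O_{d,\epsilon}(\eta+\partial(F)).
\]
\end{proposition}

\begin{proof}
Put $\xi=x(R)$, and let $\mathcal Q$ be the set of good primes at which $\xi$
reduces to $0$, $1$, $\lambda$ or $\infty$. We first show that
\begin{equation}\label{four}
(2-\epsilon)h(\xi)\le w(\mathcal Q)+O_{d,\epsilon}(\eta+\partial(F)).
\end{equation}
On $X=\PP^1\times\PP^1$, with coordinates $(t,x)$, let $\Dcal$ be the sum of
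the curves $x=0$, $x=1$, $x=\infty$ and $x=t$. This divisor has normal
crossings, and $K_X+\Dcal$ has height $2h(x)-h(t)$. Take
$h_{\mathcal A}=h(x)+h(t)$. Theorem~\ref{vojta} gives~\eqref{four} unless
$G(\lambda,\xi)=0$, for a non-zero polynomial $G$ depending only on $d$ and
$\epsilon$.

If $G(\lambda,\xi)=0$ but $G(\lambda,x)$ is not identically zero, then
$h(\xi)\ll_{d,\epsilon}\eta$ and~\eqref{four} is trivial. For each of the
finitely many remaining values of $\lambda$, apply Theorem~\ref{vojta} to
$\PP^1$ over $\Q(\lambda)$, with the divisor $(0)+(1)+(\lambda)+(\infty)$.
This proves~\eqref{four}.

If one of $\xi$, $\xi-1$, $\xi-\lambda$ has positive order at a good prime,
then the other two are units there. The order is then even, because the
product of the three is a square. Hence
\begin{align*}
w(\mathcal Q)&\le w(\Pcal(R))
 +\tfrac12\bigl(h(\xi)+h(\xi-1)+h(\xi-\lambda)\bigr)\\
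&\le w(\Pcal(R))+\tfrac32h(\xi)+O(\eta).
\end{align*}
With~\eqref{four} and~\eqref{compare}, this gives
\[
w(\Pcal(R))\ge(1-2\epsilon)\hh(R)-O_{d,\epsilon}(\eta+\partial(F)).
\]
On the other hand, Lemma~\ref{liouville} gives
$2w(\Pcal(R))-w(\Pcal^1(R))\le\hh(R)+O(\eta)$. The proposition follows.
\end{proof}

\section{The imprimitive primes}\label{upper}

In this section all implied constants are absolute, and
Theorem~\ref{vojta} is not used.

\subsection{Preliminaries}
We need the uniform Mordell--Lang theorem of David and Philippon for powers
of an elliptic curve~\cite[Th\'eor\`eme 1.13]{dp}. Their bound is independent
of the elliptic curve and polynomial in the degree of the subvariety. The
following special case suffices.

\begin{theorem}[David--Philippon]\label{ML}
There is an absolute constant $c_0\ge2$ with the following property. Let
$D\ge1$, and let $C\subset E\times E$ be an irreducible curve over $\bar\Q$
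whose two projections to $E$ have degree at most $2D$. Unless $C$ is a
translate of an elliptic subgroup, it contains at most $(2D)^{c_0}$ points of
any given subgroup of $(E\times E)(\bar\Q)$ of rank at most $6$.
\end{theorem}

\subsection{Common divisors on average}

\begin{proposition}\label{average}
Put $\delta=1/(32+4c_0)$. Let $P,Q,Q'\in E(F)$, with $P$ and $Q$ independent,
and suppose that $\|Q\|,\|Q'\|\le\rho\|P\|$, where $1\le\rho\le n$. Put
\[
H=\max\{\hh(P),\eta\},\qquad R=nP-Q,\qquad R_m=mP-Q'.
\]
Let $\mathcal M$ be the set of $m$ with $0\le m<n$ for which $R$ and $R_m$ are
independent. Then
\[
w\Bigl(\bigcup_{m\in\mathcal M}\Pcal(R)\cap\Pcal(R_m)\Bigr)
\ll\rho\,n^{2-\delta}H.
\]
\end{proposition}

\begin{proof}
Passing to a quadratic extension reduces weights by a factor of at most $2$,
so we may assume that all endomorphisms of $E$ are defined over $F$. Write
$\Pcal_m=\Pcal(R)\cap\Pcal(R_m)$. By the \emph{contribution} of a set of
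indices we mean the weight of the union of the corresponding $\Pcal_m$. Put
\[
L=\rho nH,\qquad J=\lfloor n^\delta\rfloor,\qquad T=16JL,\qquad D=J^2.
\]
It is enough to show that $\mathcal M$ contributes $O(nL/J)$.

\smallskip
\textbf{Step 1: short vectors.}
In the exterior square of $E(F)\otimes\R$ we have
\[
R\wedge R_m=-n\,P\wedge Q'-m\,Q\wedge P+Q\wedge Q'.
\]
So for $m\in\mathcal M$ the lattice $\Z R+\Z R_m$ has covolume at most $3L$.
A reduced basis $U_m,V_m$ of this lattice satisfies
\[
\|U_m\|\le\|V_m\|,\qquad\|U_m\|\,\|V_m\|\le\tfrac2{\sqrt3}\cdot3L\le4L.
\]
The kernel of reduction is a group, so $\Pcal_m=\Pcal(U_m)\cap\Pcal(V_m)$.

By Lemma~\ref{liouville}, the indices with $\hh(U_m)\le L/J$ contribute
$O(nL/J+n\eta)=O(nL/J)$. Discard them. The remaining indices satisfy
\begin{equation}\label{range}
L/J<\hh(U_m)\le\hh(V_m)\le T,
\end{equation}
and for each of them $w(\Pcal(U_m))\ll T$.

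\smallskip
\textbf{Step 2: a determinant for each group of indices.}
Let $\Gamma$ be the group generated by $P$, $Q$ and $Q'$, and put
$\bS_m=(U_m,V_m)\in\Gamma^2$. Give $\Gamma^2\otimes\R$ the norm with
$\|(U,V)\|^2=\hh(U)+\hh(V)$. This space has dimension at most $6$, and
$\|\bS_m\|^2\le2T$. We can therefore divide the indices into $O(D^6)$ classes
in such a way that
\[
\|\bS_m-\bS_{m'}\|^2\le T/D^2
\]
whenever $m$ and $m'$ are in the same class. Fix a class, and let $\bS$ be
one of its points $\bS_m$.

Put $s=(D+1)^2-1$. Let $\bv:E\times E\to\PP^s$ be the map $(x,x)$ to
$\PP^1\times\PP^1$ followed by the embedding given by all monomials of
bidegree $(D,D)$. This map commutes with reduction at good primes. Since
$D^2\le n$, we have $\eta\le T/D^2$, so~\eqref{compare} gives
\[
h(\bv(\bS))\ll DT,\qquad h(\bv(\bS-\bS_m))\ll T/D
\]
for every $m$ in the class. At a prime of $\Pcal_m$, the points $\bv(\bS)$ and
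$\bv(\bS-\bS_m)$ have the same reduction.

Suppose that $m_1,\dots,m_s$ lie in the class and that
\[
\bv(\bS),\ \bv(\bS-\bS_{m_1}),\ \dots,\ \bv(\bS-\bS_{m_s})
\]
are linearly independent. By Lemma~\ref{determinant}, these $s$ indices
together contribute
\[
O\bigl(DT+sT/D+\log\,(s+1)!\bigr)=O(DT).
\]
Keeping $\bS$ fixed, remove such groups of $s$ indices for as long as
possible, and do the same in every class. At most $n/s$ groups are removed in
all, so their total contribution is $O(nT/D)=O(nL/J)$.

\smallskip
\textbf{Step 3: the indices left over.}
When the process stops in a class, $\bv(\bS)$ and the remaining points
$\bv(\bS-\bS_m)$ lie in a hyperplane, since otherwise $\bv(\bS)$ could be
extended to another basis. The hyperplane is given by a non-zero form of
bidegree $(D,D)$. Hence the remaining $\bS_m$ lie on an effective divisor of
$E\times E$ which has degree $2D$ on the fibres of both projections. This
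divisor has at most $4D$ irreducible components over $\bar\Q$. Let $C$ be one
of them, and let $d_1,d_2\le2D$ be the degrees of its projections. We claim
that the indices with $\bS_m\in C$ contribute
\begin{equation}\label{component}
O\bigl(D^{c_0}n^{1/2}T\bigr).
\end{equation}

Indices with the same point $U_m$ together contribute $O(T)$. If $C$ is not a
translate of an elliptic subgroup, the claim therefore follows from
Theorem~\ref{ML}, applied to $\Gamma^2$. It is also clear if $d_1=0$, because
$U_m$ is then constant.

Otherwise $C$ is a translate of an elliptic subgroup $G$, whose projections
$\pi_1,\pi_2:G\to E$ have degrees $d_1>0$ and $d_2$. Let $\hat\pi_1$ be the
dual isogeny of $\pi_1$. The endomorphism $\phi=\pi_2\circ\hat\pi_1$ of $E$
has degree $d_1d_2$ and satisfies $\phi\circ\pi_1=d_1\pi_2$. Thus the point
\[
W=d_1V_m-\phi(U_m)
\]
is the same for all $m$ with $\bS_m\in C$. If $W\ne\Ocal$, then all the
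corresponding $\Pcal_m$ lie in $\Pcal(W)$. Since $\hh(W)\ll D^2T$, the claim
follows from Lemma~\ref{liouville}.

\smallskip
\textbf{Step 4: complex multiplication.}
Suppose that $W=\Ocal$. We prove~\eqref{component} by showing that only
$O(n^{1/2})$ indices have $\bS_m\in C$. We may assume that there are at least
two, say $m'$ and $m''$.

Since $U_m$ and $V_m$ are independent, $\phi\notin\Z$. Identify
$\operatorname{End}(E)$ with an imaginary quadratic order in $\C$. Then
$E(F)\otimes\R$ is a complex vector space, with
$\|\theta S\|=|\theta|\,\|S\|$, in which $V_m=(\phi/d_1)U_m$. Writing
$R=aU_m+bV_m$ with $a,b\in\Z$, we see that
\[
q_m=d_1^2\,\hh(R)/\hh(U_m)=|ad_1+b\phi|^2
\]
is a positive integer. From $\hh(R)\le4n^2H$ and~\eqref{range} we get
$q_m\le16J^5n\le16n^3$.

Both $R$ and $R_m$ lie on the complex line through $U_m$, so
$R_m=\theta_mR$ for some $\theta_m\in\C$. Computing the covolume of
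$\Z R+\Z R_m$ from each of its two bases gives
$|\im\theta_m|\,\hh(R)=|\im\phi|\,\hh(U_m)/d_1$. Therefore
\[
z_m=\frac{d_1\im\phi}{\im\theta_m}
\]
is equal to $\pm q_m$.

Now $R_{m''}-R_{m'}=(m''-m')P$, so $P=\theta R$ for some $\theta\in\C$, and
$\theta_m=\theta_{m'}+(m-m')\theta$. The number $\theta$ is not real, because
$P$ and $R$ are independent. Hence $1/z_m$ is a non-constant affine function
of $m$. In particular the integers $z_m$ are distinct, and
\[
\frac{m''-m'}{z_m}=\frac{m''-m}{z_{m'}}+\frac{m-m'}{z_{m''}}.
\]
So each $z_m$ divides $(m''-m')z_{m'}z_{m''}$. This is a non-zero integer of
size $O(n^7)$, and it has $O(n^{1/2})$ divisors. This completes the proof
of~\eqref{component}.

\smallskip
Summing~\eqref{component} over all components and all classes shows that the
indices left over from Step 2 contribute
\[
O\bigl(D^{7+c_0}n^{1/2}T\bigr)=O\bigl(J^{15+2c_0}n^{1/2}L\bigr).
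\]
This is $O(nL/J)$, because $J^{16+2c_0}\le n^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{imprimitive}}
For $Q\in\Sigma$, write $Q=\alpha(Q)P+Q^\perp$ in $E(F)\otimes\R$, with
$Q^\perp$ orthogonal to $P$. Then $|\alpha(Q)|\le\rho<n/2$, and $nP-Q$ has
infinite order.

\smallskip
\textbf{Case I: some point of $\Sigma$ is independent of $P$.}
Among the points of $\Sigma$ with $Q^\perp\ne0$, take those for which
$\|Q^\perp\|$ is least. From these choose $Q$ with $\alpha=\alpha(Q)$ least.
By Proposition~\ref{average}, the pairs $(m,Q')$ for which $R'=mP-Q'$ is
independent of $R$ contribute $O(k\rho n^{2-\delta}H)$ to $w(\Ical)$.

For any other pair, $R'=tR$ in $E(F)\otimes\Q$ for some $t\in\Q$. Writing
$\alpha'=\alpha(Q')$, this says that
\[
Q'^{\perp}=tQ^\perp,\qquad m-\alpha'=t(n-\alpha).
\]
Thus $Q'$ determines $t$ and $m$, and there are at most $k$ such pairs.

If $t=0$, then $R'$ is a non-zero torsion point and $w(\Pcal(R'))\ll\eta$.
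If $t\ne0$, then $|t|\ge1$ by the choice of $Q$. We have $t>-1$, since
$m-\alpha'\ge-\rho>-(n-\alpha)$. Also $t\ne1$, since otherwise
$Q'^{\perp}=Q^\perp$ and $\alpha'=\alpha-(n-m)<\alpha$. Hence
\[
0<t-1=\frac{m-n+\alpha-\alpha'}{n-\alpha}\le\frac{4\rho}n,
\]
and the denominator $v$ of $t$ is at least $n/(4\rho)$. Some integral
combination $S$ of $R$ and $R'$ is equal to $R/v$ in $E(F)\otimes\Q$. Then
$S\ne\Ocal$ and $\Pcal(R)\cap\Pcal(R')\subseteq\Pcal(S)$, while
$\hh(S)\le64\rho^2H$. By Lemma~\ref{liouville} these pairs contribute
$O(k\rho^2H)=O(k\rho nH)$, as required.

\smallskip
\textbf{Case II: no point of $\Sigma$ is independent of $P$.}
For $Q\in\Sigma$, let $e(Q)$ be the least positive integer with
$e(Q)Q\in\Z P$. Then $e(Q)\alpha(Q)$ is an integer, and
$e(Q)Q=e(Q)\alpha(Q)P$ in $E(F)$. Choose $Q$ so that the positive integer
\[
M=e(Q)\bigl(n-\alpha(Q)\bigr)
\]
is as large as possible. A multiple $iR$ lies in $\Z P$ exactly when
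$e(Q)\mid i$, and $e(Q)R=MP$. So $P$ has order $M$ modulo $\Z R$.

Consider a pair $(m,Q')$ from the definition of $\Ical$, and put $R'=mP-Q'$.
If $m=\alpha(Q')$, then $R'$ is a non-zero torsion point and the pair
contributes $O(\eta)$. Otherwise put $M'=e(Q')(m-\alpha(Q'))$, so that
$e(Q')R'=M'P$. Since $0\le m<n$ and $\alpha(Q')<n/2$,
\[
0<|M'|<e(Q')\bigl(n-\alpha(Q')\bigr)\le M.
\]
Choose a prime number $\ell$ dividing $M/\gcd(M,M')$. At every prime of
$\Pcal(R)\cap\Pcal(R')$, both $MP$ and $M'P$ reduce to $\Ocal$, and hence so
does the whole group
\[
G_\ell=\Z R+\Z\,(M/\ell)P.
\]
This group contains $\Z R$ with index $\ell$. Either it contains a non-zero
torsion point, or it is generated by a point $S$ with $\ell S=R$. In both
cases it contains a point $S_\ell\ne\Ocal$, depending only on $\ell$, with
$\hh(S_\ell)\le\hh(R)/\ell^2$. Then
$\Pcal(R)\cap\Pcal(R')\subseteq\Pcal(S_\ell)$.

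At most $kn$ values of $\ell$ are chosen. Lemma~\ref{liouville} gives
\[
w(\Ical)\le\hh(R)\sum_{\ell\ \mathrm{prime}}\frac1{\ell^2}+O(kn\eta),
\]
and the sum is $0.4522\ldots<0.46$.\hfill\qed

\section{Proofs of the main theorems}\label{proofs}

We return to the notation of Section~\ref{intro}. Implied constants may now
depend on $d$ and $k$.

\subsection{Proof of Theorem~\ref{general}}\label{generalproof}
There is an extension $K'/K$, of degree bounded in terms of $k$, over which
the points of $\Sigma$ are rational and $E$ is isomorphic to a Legendre curve
$E_\lambda$. Identify the two curves over $K'$. Let $F\subseteq K'$ be the
field generated over $\Q$ by $\lambda$ and by the Legendre coordinates of $P$
and of the non-zero points of $\Sigma$. The field $F$ need not contain $K$,
which is why the discriminant of $K$ plays no part.

The degree of $F$ is bounded. Proposition~\ref{lang}, together
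with~\eqref{compare} and~\eqref{disc}, gives
\[
\eta\le H\ll\hh(P),\qquad\partial(F)\ll\rho^2\hh(P).
\]
Let $n>2\rho$, take $R$ and $\Ical$ from Theorem~\ref{imprimitive}, and put
\[
\mathcal G=\Pcal^1(R)\setminus\bigl(\Ical\cup\Pcal(12P)\bigr).
\]
By Proposition~\ref{radical} with $\epsilon=1/400$,
Theorem~\ref{imprimitive} and Lemma~\ref{liouville},
\[
w(\mathcal G)\ge0.53\,\hh(R)
-O\bigl((\rho^2+\rho\,n^{2-\delta})\hh(P)\bigr).
\]
Also $\hh(R)\ge(n-\rho)^2\hh(P)$. Put $c=1/\delta$. If $N(d,k)$ is large
enough, then
\begin{equation}\label{manyprimes}
w(\mathcal G)\ge\tfrac12n^2\hh(P)\qquad\text{for }n\ge N(d,k)\rho^c.
\end{equation}

Let $\q\in\mathcal G$, let $\gP$ be a prime of $K'$ above $\q$, and let $\p$
be the prime of $K$ below $\gP$. Then $\p\nmid6$, and $E$ has good reduction
at $\gP$. We claim that it has good reduction at $\p$.

If not, the reduction at $\p$ is additive, and $E$ has a minimal equation
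$y^2=x^3+ax+b$ at $\p$ with $a$ and $b$ divisible by $\p$. A smooth model at
$\gP$ has first coordinate $x/u^2$, where $\ord_\gP u>0$. The points of
nonsingular reduction have index at most $4$ in $E(K_\p)$,
by~\cite[Theorem VII.6.1]{aec}, so $\ord_\p x(12P)\le0$. It follows that
$12P$ reduces to $\Ocal$ on the smooth model at $\gP$. This contradicts
$\q\notin\Pcal(12P)$ and proves the claim.

The prime $\p$ satisfies (1) because $\q\in\Pcal(R)$, and it satisfies (2)
because $\q\notin\Ical$. Finally, the primes of $F$ above a rational prime
$p$ have total weight at most $\log p$. The last assertion of the theorem
therefore follows from~\eqref{manyprimes}.\hfill\qed

\begin{remark}
The polynomial form of Theorem~\ref{ML} is needed only for the polynomial
dependence on $\rho$. With any bound depending only on $D$, such as that
of~\cite{ggk}, one can take $J$ to be a large constant in the proof of
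Proposition~\ref{average}. The estimate there becomes
$O(\rho n^2H/J)+O_J(\rho n^{3/2}H)$ for $n\ge J^4$. This gives
Theorem~\ref{general} for all $n$ beyond a bound depending only on $d$, $k$
and $\rho$.
\end{remark}

\subsection{Proof of Theorem~\ref{uniform}}
Apply Theorem~\ref{general} with $\Sigma=\{\Ocal\}$ and $\rho=1$. Conditions
(1) and (2) say that $P$ has order $n$ modulo $\p$.

Suppose that $K=\Q$ and that the equation is minimal, and take $p=\p$ to lie
below a prime $\q\in\mathcal G$. Then $p\mid B_m$ exactly when $mP$ reduces to
$\Ocal$, so $p$ is a primitive divisor of $B_n$. Here $R=nP$, and
$\nu_\q(R)=1$. Computing $\nu_\gP(R)$ first from $\Q$ and then from $F$ gives
\[
e(\gP/p)\ord_pB_n=e(\gP/\q),
\]
where $e$ denotes the ramification index. Hence $\ord_pB_n=1$.\hfill\qed

\subsection{Proof of Corollary~\ref{functions}}
Let $\Sigma$ be the set of zeros of $f$, and note that $m_0\le2k+1$. Take $K'$
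and $E_\lambda$ as in Section~\ref{generalproof}, enlarging $K'$ so that the
poles of $f$ are rational too. We work with primes of $K'$.

On the smooth model at a good prime $\gP$, the divisor of $f$ is the closure
of its divisor on $E$ plus some multiple $\gamma_\gP$ of the special fibre.
If $S\in E(K')$ is neither a zero nor a pole of $f$, it follows that
\begin{equation}\label{orderf}
\ord_\gP f(S)=\gamma_\gP+\sum_Q\ord_Q(f)\,\nu_\gP(S-Q),
\end{equation}
where $Q$ runs over the zeros and poles. Exclude every rational prime lying
below one of the following:
\begin{enumerate}
\item a prime at which $f(m_0P)$ is not a unit;
\item a prime of $\Pcal(m_0P-Q)$, where $Q$ is a zero or a pole;
\item a prime of $\Pcal(Q-Q')$, where $Q$ is a zero and $Q'$ is a pole.
\end{enumerate}
The degree of $K'$ is bounded and $\eta\ll\hh(P)$. So by
Lemma~\ref{liouville} the product of the excluded primes is at most
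$\exp(O(\rho^2\hh(P)))$. If $N'(d,k)$ is large enough and
$n\ge N'(d,k)\rho^c$, then Theorem~\ref{general} supplies a prime $\p$ whose
residue characteristic is not excluded. Let $\gP$ lie above it. The
construction in Section~\ref{generalproof} allows us to take $\gP$ good.

Putting $S=m_0P$ in~\eqref{orderf} shows that $\gamma_\gP=0$. The point $nP$
is neither a zero nor a pole, since $n>\rho$. It is congruent modulo $\gP$ to
a zero, and therefore to no pole. Hence $\ord_\gP f(nP)>0$. If $0\le m<n$ and
$mP$ is neither a zero nor a pole, then $mP$ is congruent to no zero, and so
$\ord_\gP f(mP)\le0$. Thus $\p$ is a primitive divisor of the numerator of
$f(nP)$.

For the statement about $nP+Q$, take $f(S)=1/x(S+Q)$.\hfill\qed

\subsection{Proof of Corollary~\ref{overQ}}
For (1), take $\Sigma$ to be in turn the set of points with $x=0$, the set
$\{\Ocal\}$, and the set of points with $y=0$. The given equation is smooth at
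every prime $p\ge5$ of good reduction. Such a prime divides $A_m$, $B_m$ or
$C_m$ exactly when $mP$ meets the corresponding set $\Sigma$ modulo $p$.

The last two sets consist of torsion points, so $\rho=1$ is admissible for
them. For the first set, note that $0$ is the mean of the roots of
$x^3+ax+b$. Its points $Q$ therefore have $x=(1+\lambda)/3$ on the Legendre
model. By~\eqref{compare} and Proposition~\ref{lang},
$\hh(Q)\ll\eta\ll\hh(P)$, so $\rho$ can be taken to be an absolute constant.
Now apply Theorem~\ref{general} with $d=1$ and $k=3$.

For (2), we may assume that $n>0$, replacing $P$ by $-P$ if necessary. Apply
Theorem~\ref{general} with $\Sigma=\{-T\}$ and $\rho=1$. For $n\ge N(1,1)$
the point $nP+T$ reduces to $\Ocal$ at a prime of good reduction, and so it is
not integral.\hfill\qed

\begin{thebibliography}{99}

\bibitem{abramovich} D. Abramovich, \emph{Uniformity of stably integral points
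on elliptic curves}, Invent. Math. \textbf{127} (1997), 307--317.

\bibitem{bhakta} S. Bhakta, \emph{Perfect powers in the product of
denominators of elliptic curves}, arXiv:2606.00466.

\bibitem{bhv} Yu. Bilu, G. Hanrot and P. M. Voutier, \emph{Existence of
primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math.
\textbf{539} (2001), 75--122.

\bibitem{chm} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of
rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem{ch} J. Cheon and S. Hahn, \emph{The orders of the reductions of a
point in the Mordell--Weil group of an elliptic curve}, Acta Arith.
\textbf{88} (1999), 219--222.

\bibitem{dp} S. David and P. Philippon, \emph{Minorations des hauteurs
normalis\'ees des sous-vari\'et\'es des puissances des courbes elliptiques},
Int. Math. Res. Pap. (2007), Art. ID rpm006.

\bibitem{eis} G. Everest, P. Ingram and S. Stevens, \emph{Primitive divisors
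on twists of the Fermat cubic}, arXiv:math/0703553.

\bibitem{emw} G. Everest, G. McLaren and T. Ward, \emph{Primitive divisors of
elliptic divisibility sequences}, J. Number Theory \textbf{118} (2006),
71--89.

\bibitem{es} G. Everest and I. E. Shparlinski, \emph{Prime divisors of
sequences associated to elliptic curves}, Glasg. Math. J. \textbf{47} (2005),
115--122.

\bibitem{ggk} Z. Gao, T. Ge and L. K\"uhne, \emph{The uniform Mordell--Lang
conjecture}, arXiv:2105.15085.

\bibitem{gnt} C. Gratton, K. Nguyen and T. J. Tucker, \emph{$ABC$ implies
primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc.
\textbf{45} (2013), 1194--1208.

\bibitem{hs} M. Hindry and J. H. Silverman, \emph{The canonical height and
integral points on elliptic curves}, Invent. Math. \textbf{93} (1988),
419--450.

\bibitem{ingram} P. Ingram, \emph{Elliptic divisibility sequences over certain
curves}, J. Number Theory \textbf{123} (2007), 473--486.

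\bibitem{is} P. Ingram and J. H. Silverman, \emph{Uniform estimates for
primitive divisors in elliptic divisibility sequences}, in Number Theory,
Analysis and Geometry, Springer, 2012.

\bibitem{levin} A. Levin, \emph{A classical proof of Vojta's conjecture for
blowups of abelian surfaces and Silverman's GCD conjecture for elliptic
divisibility sequences}, arXiv:2612.27652.

\bibitem{mahe} V. Mah\'e, \emph{Prime power terms in elliptic divisibility
sequences}, arXiv:1002.4202.

\bibitem{mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer.
J. Math. \textbf{87} (1965), 1007--1016.

\bibitem{oai} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang},
preprint, 11 December 2026.

\bibitem{schinzel} A. Schinzel, \emph{Primitive divisors of the expression
$A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math. \textbf{268/269}
(1974), 27--33.

\bibitem{sildisc} J. H. Silverman, \emph{Lower bounds for height functions},
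Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{silabc} J. H. Silverman, \emph{Wieferich's criterion and the
$abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem{aec} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd
ed., Springer, 2009.

\bibitem{silvojta} J. H. Silverman, \emph{Primitive divisors, dynamical
Zsigmondy sets, and Vojta's conjecture}, arXiv:1209.3491.

\bibitem{verz1} M. Verzobio, \emph{Primitive divisors of sequences associated
to elliptic curves}, arXiv:1906.00632.

\bibitem{verzeff} M. Verzobio, \emph{Some effectivity results for primitive
divisors of elliptic divisibility sequences}, arXiv:2001.02987.

\bibitem{verz2} M. Verzobio, \emph{Primitive divisors of sequences associated
to elliptic curves with complex multiplication}, arXiv:2010.10175.

\bibitem{vojta} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math.
Res. Not. (1998), no. 21, 1103--1116.

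\bibitem{vy} P. Voutier and M. Yabuta, \emph{Primitive divisors of certain
elliptic divisibility sequences}, Acta Arith. \textbf{151} (2012), 165--190.

\bibitem{zimmer} H. G. Zimmer, \emph{On the difference of the Weil height and
the N\'eron--Tate height}, Math. Z. \textbf{147} (1976), 35--51.

\end{thebibliography}
\end{document}
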